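\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\newenvironment{pf}{\noindent{\bf Proof.}~}{\hfill$\blacksquare$\medskip}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Tr}[1]{\mathrm{Tr}_{R^{(#1)}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\up}{\uparrow}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A Mirror Proof of the Cayley--Hamilton Theorem\\[4pt]
for Symplectic Quantum Matrix Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the Ogievetsky--Pyatov Cayley--Hamilton theorem for symplectic quantum matrices, and of its strengthened form, using the symmetry $R\mapsto R^{-1}$ of the antisymmetrizers.
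\end{abstract}

\tableofcontents

\section{Introduction}

A quantum matrix algebra is built from two compatible solutions $R$, $F$ of the braid equation \cite{IOP1}. The RTT-algebras and the reflection equation algebras are the basic examples. For $R$ of Hecke type, the Cayley--Hamilton identity comes from a single recursion, obtained by expanding an antisymmetrizer under a partial trace \cite{IOP1}. If $R$ represents the Birman--Murakami--Wenzl (BMW) algebra \cite{BW,Mu}, the expansion has an extra term, containing a rank one operator $K$, and the recursion does not close.

Ogievetsky and Pyatov overcame this in \cite{OP0,OP1,OP2}. They construct an algebra of matrices with a $\star$-product, introduce in it two doubly indexed families, and derive a pair of coupled recursions for them (\cite{OP1}, Lemma 5.1). The recursions are solved by two double sums (\cite{OP2}, Proposition 4.2). For $R$ of type $Sp(2k)$ this leads to the Cayley--Hamilton identity of degree $2k$ and to a stronger `parent' identity of degree $k$ (\cite{OP2}, Theorem 4.5 and Proposition 4.7). Their work on the orthogonal case \cite{OP3} follows the same scheme.

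We show that the extra term needs no recursion of its own. The antisymmetrizers do not change under the mirror substitution $R\mapsto R^{-1}$, $q\mapsto q^{-1}$, so a formula for their partial traces can be read in the mirror as well. The operator which produces the extra term turns the mirror images of two commuting operators $X$, $Y$ into $Y$, $X$. Hence the extra term is known as soon as the previous step of the induction is known. What remains is one two-term formula, (\ref{basic}), whose induction step reduces to two elementary identities for $q$-numbers. Its last case is the parent identity. We do not use the second family of matrices, the double sums, the associativity or commutativity of the $\star$-product, or the commutativity of the characteristic subalgebra.

The expansion (\ref{rec}) from which we start is, in other notation, the first of the two recursions of \cite{OP1}; we rederive it. The mirror invariance of the antisymmetrizers is noted in \cite{OP1}, Section 2.2. Reading a recursion for closed symmetrizers in the mirror is a known device of skein theory: see Morton \cite{Mo} and Hadji--Morton \cite{HM} for the Hecke case, and Pokorny \cite{Po} for the BMW case. Our contribution is the exchange rule (\ref{exch}) and its use inside the induction.

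Section \ref{s2} lists the standard facts about numeric R-matrices and antisymmetrizers. They are the only results we quote. In Section \ref{s3} we define the quantum matrix algebra and express the matrix powers through $X$ and $Y$. Section \ref{s4} contains the mirror argument and the theorem. The hypotheses are those of \cite{OP2}: the compatible pair is arbitrary, $q$ may be a root of unity, and the 2-contraction $g$ need not be central or invertible.

\section{BMW type R-matrices}\label{s2}

\subsection{Compatible pairs and the R-trace}

Let $V$ be a finite dimensional complex vector space. For an operator $Z$ on $V^{\otimes j}$, the symbol $Z_i$ means $Z$ acting in the factors $i,\dots,i+j-1$ of a tensor power of $V$. An {\em R-matrix} is an invertible operator $R$ on $V^{\otimes2}$ with $R_1R_2R_1=R_2R_1R_2$. It is {\em skew invertible} if $\tr_{(2)}R_1\Psi_2=\tr_{(2)}\Psi_1R_2=P_{13}$ for some operator $\Psi$ on $V^{\otimes 2}$, where $P_{13}$ permutes the factors 1 and 3. One then puts $D_1:=\tr_{(2)}\Psi_1$, and the skew invertibility is {\em strict} if $D$ is invertible. The {\em R-trace} in the $i$-th factor is $\Tr{i}Z:=\tr_{(i)}(D_iZ)$.

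Throughout, $R$ and $F$ are strict skew invertible R-matrices forming a {\em compatible pair}:
\begin{equation}\label{twist}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
\end{equation}
For any matrix $N$ with entries in a vector space one has (\cite{OP1}, Lemma 3.2 and Corollary 3.4)
\begin{equation}\label{trace}
R_1D_1D_2=D_1D_2R_1,\qquad \Tr{2}\bigl(F_1N_1F_1^{-1}\bigr)=I_1\,\tr_R N .
\end{equation}

Fix $q\notin\{0,\pm1\}$ and $\mu\notin\{0,q,-q^{-1}\}$, and put $\lambda:=q-q^{-1}$, $n_q:=(q^n-q^{-n})/\lambda$. We assume that $R$ is of {\em BMW type}, that is, the operators $R_i$ represent the BMW algebras with these parameters. Thus there is an operator $K$, a polynomial in $R$, such that
\begin{gather}
R-R^{-1}=\lambda(I-K),\qquad RK=KR=\mu K,\qquad K^2=\eta K,\label{bmw1}\\
K_iR_j^{\pm1}R_i^{\pm1}=K_iK_j=R_j^{\pm1}R_i^{\pm1}K_j,\qquad K_iK_jK_i=K_i\qquad(|i-j|=1),\label{bmw2}
\end{gather}
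where $\eta:=1+(\mu^{-1}-\mu)/\lambda\neq0$. Moreover (see \cite{IOP3}),
\begin{equation}\label{norm}
\mathrm{rk}\,K=1,\qquad \Tr{2}R_1=I_1,\qquad \Tr{2}K_1=\mu I_1 .
\end{equation}
We write $\cW_n\subset\mathrm{End}(V^{\otimes n})$ for the unital algebra generated by $R_1^{\pm1},\dots,R_{n-1}^{\pm1}$, and $b\mapsto b^\up$ for the shift $R_i\mapsto R_{i+1}$.

\subsection{Symplectic type}

Let $k\geq1$, and suppose from now on that
\begin{equation}\label{param}
\mu=-q^{-1-2k},\qquad n_q\neq0\quad\mbox{for }1\leq n\leq k .
\end{equation}
For $1\leq n\leq k$ put
\begin{equation}\label{S}
S^{(n)}:=q^nI-n_qR+\frac{q^{-m}\,n_q}{m_q}\,K,\qquad m:=k+1-n .
\end{equation}
This is the baxterized element $q^n\sigma^-(q^{-2n})$ of \cite{OP2} at our value of $\mu$. The {\em antisymmetrizers} $A^{(n)}\in\cW_n$, $1\leq n\leq k$, are defined by
$$
A^{(1)}:=I,\qquad (n+1)_q\,A^{(n+1)}:=A^{(n)}S^{(n)}_nA^{(n)} .
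$$
Each $A^{(n)}$ is a central idempotent of $\cW_n$ (see \cite{TW}, and \cite{OP1}, Proposition 2.2). The R-matrix is of {\em type $Sp(2k)$} if the antisymmetrizers are nonzero and
\begin{equation}\label{height}
A^{(k)}S^{(k)}_kA^{(k)}=0 .
\end{equation}

It is convenient to add the new strand on the left. Put $B^{(0)}:=I\in\cW_1$ and
$$
B^{(n)}:=A^{(n)\up}S^{(n)}_1A^{(n)\up}\in\cW_{n+1},\qquad 1\leq n\leq k .
$$
Conjugation by the half twist in $\cW_{n+1}$ sends $R_i$ to $R_{n+1-i}$. On $\cW_n$ it is an inner automorphism followed by the shift, so it sends $A^{(n)}$ to $A^{(n)\up}$ and $A^{(n)}S_n^{(n)}A^{(n)}$ to $B^{(n)}$. Since the antisymmetrizers are central,
\begin{equation}\label{BA}
B^{(n-1)}=n_qA^{(n)}\qquad(1\leq n\leq k),
\end{equation}
and (\ref{height}) is equivalent to $B^{(k)}=0$.

\section{Quantum matrix algebra}\label{s3}

\subsection{Definitions}

For a matrix $N$ put $N_{\ov1}:=N_1$ and $N_{\ov{i+1}}:=F_iN_{\ov i}F_i^{-1}$. The {\em quantum matrix algebra} $\cM=\cM(R,F)$ is generated by the entries of a matrix $M$, subject to
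\begin{equation}\label{qma}
R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}R_1 .
\end{equation}
Its {\em elementary symmetric functions} and its {\em 2-contraction} are
$$
a_0:=1,\qquad a_n:=\Tr{1,\dots,n}\bigl(M_{\ov1}\cdots M_{\ov n}A^{(n)}\bigr),\qquad
g:=\eta^{-1}\,\Tr{1,2}\bigl(M_{\ov1}M_{\ov2}K_1\bigr).
$$

We extend the shift to all $Z\in\mathrm{End}(V^{\otimes n})\otimes\cM$ by
$$
Z^\up:=(F_1\cdots F_n)\,Z\,(F_1\cdots F_n)^{-1}.
$$
This is multiplicative and does not change if $n$ is increased. By the braid relation and (\ref{twist}) it sends $F_i$, $R_i$, $N_{\ov i}$ to $F_{i+1}$, $R_{i+1}$, $N_{\ov{i+1}}$. The second formula in (\ref{trace}), applied in the factors $n$ and $n+1$, gives
\begin{equation}\label{shift}
\bigl(\Tr{n}Z\bigr)^\up=\Tr{n+1}\bigl(Z^\up\bigr).
\end{equation}
By (\ref{twist}), $R_1$ commutes with $N_{\ov3}$, hence with all $N_{\ov j}$, $j\geq3$. Shifting this and (\ref{qma}), and noting that $M_{\ov j}$ acts in the first $j$ factors only, we see that
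\begin{equation}\label{comm}
R_i\ \mbox{ commutes with }\ M_{\ov i}M_{\ov{i+1}}\ \mbox{ and with }\ M_{\ov j},\ \ j\neq i,i+1 .
\end{equation}

\subsection{Matrix powers}

The powers which enter the theorem are defined with the help of
$$
\phi(N):=\Tr{2}\bigl(N_{\ov2}R_1\bigr),\qquad
\xi(N):=\Tr{2}\bigl(N_{\ov2}K_1\bigr),\qquad
G_1:=\tr_{(2,3)}\bigl(K_2F_1^{-1}F_2^{-1}\bigr).
$$
The matrix $G$ and the map $\phi$ are invertible (this is reproved in Lemma \ref{powers}). As in \cite{OP2}, the $\star$-powers of $M$ and of $\pi(M):=\mu\,\phi^{-1}(\xi(M))$ are given by $M^{\ov0}=\pi(M)^{\ov0}=I$ and
$$
M^{\ov{n+1}}=M\cdot\phi\bigl(M^{\ov n}\bigr),\qquad
\pi(M)^{\ov{n+1}}=\mu\,\phi^{-1}\bigl(\xi(M)\cdot G^{-1}\pi(M)^{\ov n}G\bigr).
$$
We shall work instead with three operators on $\mathrm{End}(V)\otimes\cM$:
$$
XN:=\phi(M\cdot N),\qquad
YN:=\Tr{2}\bigl(M_{\ov2}K_1N_{\ov2}R_1\bigr),\qquad
JN:=\xi(M\cdot N).
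$$
Like $\phi$, they commute with right multiplication by elements of $\cM$.

\begin{lem}\label{powers}
$G$ and $\phi$ are invertible, and for all $n\geq0$
$$
\phi\bigl(M^{\ov n}\bigr)=X^nI,\qquad \phi\bigl(\pi(M)^{\ov n}\bigr)=Y^nI .
$$
\end{lem}

\begin{pf}
By (\ref{twist}) and $\mathrm{rk}\,K=1$,
$$
K_1K_2=F_2F_1\,K_2F_1^{-1}F_2^{-1}K_2=F_2F_1G_1K_2 .
$$
If $Gv=0$, then $K_2=K_2K_1K_2$ annihilates $v\otimes V\otimes V$, so $v=0$. Thus $G$ is invertible, and $N_{\ov3}K_1K_2=F_2F_1N_1G_1K_2=K_1K_2(G^{-1}NG)_1$. Using (\ref{shift}), (\ref{bmw2}) and (\ref{norm}) we get
$$
K_1\,\phi(N)_{\ov2}\,R_1=\Tr{3}\bigl(N_{\ov3}K_1R_2R_1\bigr)=\Tr{3}\bigl(N_{\ov3}K_1K_2\bigr)=\mu\,K_1(G^{-1}NG)_1 .
$$
Applying $\Tr{2}$ recovers $N$ from $\phi(N)$, so $\phi$ is injective, hence bijective, on $\mathrm{End}(V)$. Multiplying first by $M_{\ov2}$ on the left, we obtain instead $Y\phi(N)=\mu\,\xi(M)\cdot G^{-1}NG$. Both formulas now follow by induction from $\phi(I)=I$.
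\end{pf}

\subsection{Partial traces}

For $b\in\cW_{n+1}$, $n\geq0$, define the matrix
$$
\br{b}_n:=\Tr{2,\dots,n+1}\bigl(M_{\ov2}\cdots M_{\ov{n+1}}\,b\bigr),
$$
and let $\cL$ be the linear span of all these matrices. It contains $I=\br{I}_0$ and, by (\ref{shift}), the matrices $Ia_n=\br{A^{(n)\up}}_n$. The operators $R_2,\dots,R_n$ act in the traced factors and commute with $D_2\cdots D_{n+1}$ and with $M_{\ov2}\cdots M_{\ov{n+1}}$. This gives the {\em cyclic property}
\begin{equation}\label{cyc}
\br{cb}_n=\br{bc}_n\qquad\mbox{for }c\in\cW_n^\up .
\end{equation}
By (\ref{shift}), $(\br{b}_n)_{\ov2}=\Tr{3,\dots,n+2}(M_{\ov3}\cdots M_{\ov{n+2}}\,b^\up)$. Substituting this into the definitions of $X$, $Y$, $J$, and using (\ref{cyc}) for $X$, $J$ and (\ref{comm}) for $Y$, we find
\begin{equation}\label{XYJ}
X\br{b}_n=\br{R_1b^\up}_{n+1},\qquad
Y\br{b}_n=\br{K_1b^\up R_1}_{n+1},\qquad
J\br{b}_n=\br{K_1b^\up}_{n+1}.
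\end{equation}
In particular, the three operators preserve $\cL$.

\begin{lem}\label{XY}
$XYN=YXN=Ng$ for all $N\in\cL$.
\end{lem}

\begin{pf}
Let $N=\br{b}_n$ and $c:=b^{\up\up}$, so that $c$ commutes with $R_1$ and $K_1$. All brackets below have index $n+2$. By (\ref{XYJ}), (\ref{cyc}) and (\ref{bmw2}),
\begin{align*}
XYN&=\br{R_1K_2cR_2}=\br{R_2R_1K_2c}=\br{K_1K_2c},\\
YXN&=\br{K_1R_2cR_1}=\br{K_1R_2R_1c}=\br{K_1K_2c}.
\end{align*}
To evaluate the result we move the contraction to the last two strands. Let $\gamma:=(R_3R_2)(R_4R_3)\cdots(R_{n+2}R_{n+1})$. The braid $R_2R_1\gamma$ carries two strands across the other $n+1$. Conjugation by it sends $R_i$ to $R_{i+2}$ for $i\leq n$ and $R_{n+2}$ to $R_1$, so it sends $bK_{n+2}$ to $K_1c$. Hence, by (\ref{bmw2}),
$$
\gamma\,bK_{n+2}\,\gamma^{-1}=R_1^{-1}R_2^{-1}K_1c\,R_2R_1=K_2cK_1R_2R_1=K_2cK_1K_2 .
$$
As $\gamma$ does not involve $R_1$, the cyclic property yields
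$$
\eta\,\br{K_1K_2c}=\br{K_2cK_1K_2}=\br{bK_{n+2}} .
$$
In the last bracket $b$ commutes with $M_{\ov{n+2}}M_{\ov{n+3}}$, and $\Tr{n+2,n+3}(M_{\ov{n+2}}M_{\ov{n+3}}K_{n+2})=\eta g$ by (\ref{shift}). So this bracket equals $\eta Ng$.
\end{pf}

\section{Cayley--Hamilton theorem}\label{s4}

\subsection{Mirror substitution}

The {\em mirror substitution} is
$$
R\mapsto R^{-1},\qquad q\mapsto q^{-1},\qquad \mu\mapsto\mu^{-1},
$$
with $K$, $F$, $D$ and $M$ kept fixed. In particular, we do not change the trace. The substitution preserves the braid relation and the relations (\ref{twist})--(\ref{bmw2}), (\ref{param}) and (\ref{qma}). It fixes $\eta$ and the $q$-numbers. It also fixes $S^{(n)}$, because by (\ref{bmw1})
$$
q^{-n}I-n_qR^{-1}+\frac{q^{m}n_q}{m_q}K=(q^{-n}+\lambda n_q)I-n_qR+\frac{(q^m-\lambda m_q)\,n_q}{m_q}K=S^{(n)} .
$$
Therefore it fixes $A^{(n)}$, $B^{(n)}$ and $a_n$, as well as $g$, the shift and the brackets. Consequently {\em any identity derived from these relations remains true after the substitution}. This applies to (\ref{XYJ}) and to Lemma \ref{XY}. The trace normalizations in (\ref{norm}) are not preserved, but they are used only in Lemma \ref{powers}, which we do not need again until Section \ref{s43}.

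We mark mirror images with a tilde. Thus $\wt X\br{b}=\br{R_1^{-1}b^\up}$ and $\wt Y\br{b}=\br{K_1b^\up R_1^{-1}}$.

\begin{lem}\label{mirror}
One has $JI=\mu^{-1}YI$ and, on $\cL$,
\begin{equation}\label{exch}
J\wt X=YJ,\qquad J\wt Y=XJ .
\end{equation}
\end{lem}

\begin{pf}
First, $YI=\br{K_1R_1}_1=\mu\br{K_1}_1=\mu JI$. Next, for $N=\br{b}_n$ and $c=b^{\up\up}$, the relations (\ref{bmw2}) and (\ref{cyc}) give
\begin{align*}
J\wt XN&=\br{K_1R_2^{-1}c}=\br{K_1K_2R_1c}=\br{K_1K_2cR_1}=YJN,\\
J\wt YN&=\br{K_1K_2cR_2^{-1}}=\br{R_2^{-1}K_1K_2c}=\br{R_1K_2c}=XJN .
\end{align*}
\end{pf}

\subsection{Basic identity}

For $0\leq n\leq k$ put
\begin{equation}\label{w}
w_n:=\sum_{\substack{r,s,j\geq0\\ r+s+j=n}}(-q^{-1}X)^r(-qY)^s\,Ia_j\ \in\cL,
\end{equation}
and let $w_{-1}:=0$. These are the coefficients of the series $(1+q^{-1}tX)^{-1}(1+qtY)^{-1}\sum_jt^jIa_j$. Since $X$ and $Y$ commute on $\cL$,
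\begin{equation}\label{three}
Ia_n=w_n+(q^{-1}X+qY)\,w_{n-1}+XYw_{n-2}\qquad(1\leq n\leq k).
\end{equation}
The expression (\ref{w}) is unchanged if one inverts $q$ and interchanges $X$ and $Y$. So Lemma \ref{mirror} gives
\begin{equation}\label{Jw}
J\wt w_n=\mu^{-1}Yw_n .
\end{equation}

\begin{prop}\label{main}
Let $\theta_0:=0$ and $\theta_n:=(k-n)_q/(k+1-n)_q$ for $1\leq n\leq k$. Then
\begin{equation}\label{basic}
\br{B^{(n)}}_n=q^n\bigl(w_n+\theta_nYw_{n-1}\bigr),\qquad 0\leq n\leq k .
\end{equation}
\end{prop}

\begin{pf}
We prove (\ref{basic}) and its mirror image together, by induction on $n$. For $n=0$ both say $I=I$. By the mirror symmetry it suffices to deduce (\ref{basic}) from the two statements for $n-1$.

Let $1\leq n\leq k$, $m=k+1-n$ and $U:=\br{B^{(n-1)}}_{n-1}$. Since $A^{(n)}$ is an idempotent, the cyclic property gives $\br{B^{(n)}}_n=\br{S_1^{(n)}A^{(n)\up}}_n$. By (\ref{S}), (\ref{BA}) and (\ref{XYJ}), this is
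\begin{equation}\label{rec}
\br{B^{(n)}}_n=q^n\,Ia_n-XU+\frac{q^{-m}}{m_q}\,JU .
\end{equation}
Neither $U$ nor $\theta_{n-1}$ changes under the mirror substitution, so the induction hypothesis provides two expressions for $U$:
$$
U=q^{n-1}\bigl(w_{n-1}+\theta_{n-1}Yw_{n-2}\bigr)=q^{1-n}\bigl(\wt w_{n-1}+\theta_{n-1}\wt Y\wt w_{n-2}\bigr).
$$
We apply $X$ to the first and $J$ to the second. By (\ref{exch}), (\ref{Jw}) and $\mu^{-1}q^{1-n}=-q^{n+2m}$,
$$
JU=-q^{n+2m}\,Y\bigl(w_{n-1}+\theta_{n-1}Xw_{n-2}\bigr).
$$
Inserting this and (\ref{three}) into (\ref{rec}), we see that the terms with $Xw_{n-1}$ cancel and
$$
q^{-n}\br{B^{(n)}}_n=w_n+\Bigl(q-\frac{q^m}{m_q}\Bigr)Yw_{n-1}
+\Bigl(1-\theta_{n-1}\Bigl(q^{-1}+\frac{q^m}{m_q}\Bigr)\Bigr)XYw_{n-2}.
$$
Now
$$
q\,m_q-q^m=(m-1)_q,\qquad q^{-1}m_q+q^m=(m+1)_q .
$$
By the first identity the coefficient of $Yw_{n-1}$ is $\theta_n$. By the second, the last term vanishes for $n\geq2$, where $\theta_{n-1}=m_q/(m+1)_q$. For $n=1$ it vanishes because $w_{-1}=0$.
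\end{pf}

\subsection{Cayley--Hamilton theorem: type $Sp(2k)$}\label{s43}

The coefficients of the characteristic polynomial are
$$
\epsilon_i:=\sum_{t=0}^{\lfloor i/2\rfloor}a_{i-2t}\,g^t,\qquad
\epsilon_{k+i}:=\epsilon_{k-i}\,g^i\qquad(0\leq i\leq k).
$$

\begin{theor}[Ogievetsky--Pyatov \cite{OP2}]
If $R$ is of type $Sp(2k)$, the matrix $M$ of generators of $\cM(R,F)$ satisfies the parent identity
\begin{equation}\label{parent}
\sum_{i=0}^{k}(-q)^iM^{\ov{k-i}}\epsilon_i+q^{2k}\sum_{i=0}^{k-1}(-q)^{-i}\pi(M)^{\ov{k-i}}\epsilon_i=0
\end{equation}
and the Cayley--Hamilton identity
\begin{equation}\label{CH}
\sum_{i=0}^{2k}(-q)^iM^{\ov{2k-i}}\epsilon_i=0 .
\end{equation}
\end{theor}

\begin{pf}
We have $B^{(k)}=0$ and $\theta_k=0$, so Proposition \ref{main} says that $w_k=0$.

In each term of (\ref{w}) let $t:=\min(r,s)$. By Lemma \ref{XY}, $(-q^{-1}X)^t(-qY)^tIa_j=Ia_jg^t$. Collecting the terms with $j+2t=i$, separately for $r\geq s$ and for $r<s$, we obtain
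\begin{equation}\label{final}
0=(-q)^kw_k=\sum_{i=0}^{k}(-q)^iX^{k-i}I\epsilon_i+\sum_{i=0}^{k-1}(-q)^{2k-i}\,Y^{k-i}I\epsilon_i .
\end{equation}
By Lemma \ref{powers}, the right hand side is the image of the left hand side of (\ref{parent}) under the invertible map $\phi$. This proves (\ref{parent}).

Now apply $X^k$ to (\ref{final}). The matrices $I\epsilon_i$ lie in $\cL$, so Lemma \ref{XY} gives $X^kY^{k-i}I\epsilon_i=X^iI\epsilon_ig^{k-i}=X^iI\epsilon_{2k-i}$. Hence $\sum_{i=0}^{2k}(-q)^iX^{2k-i}I\epsilon_i=0$, and applying $\phi^{-1}$ yields (\ref{CH}).
\end{pf}

\begin{rem}{\rm
The only divisions in the proof are by $q$, $\lambda$, $\eta$ and $1_q,\dots,k_q$, all of which are nonzero by the definition of the type $Sp(2k)$. In particular, $(k+1)_q$ may vanish, and $g$ is never cancelled.
}\end{rem}

\end{document}
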